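\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}

\title[Einstein metrics close to the Killing metric]{Einstein metrics on compact Lie groups which are close to the Killing metric in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
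\keywords{Einstein metrics, compact Lie groups, naturally reductive metrics, gap theorems}
\subjclass[2020]{Primary 53C25; Secondary 53C30, 17B20.}

\begin{document}

\begin{abstract}
Left-invariant Einstein metrics on compact Lie groups of large rank have been found by prescribing their symmetries. We classify, with no symmetry assumption, the left-invariant Einstein metrics on compact simple Lie groups whose inverse is within a universal distance of the inverse Killing metric in mean square. All of them are naturally reductive and they are finite in number. On $SO(N)$, $SU(N)$ and $Sp(N)$ this number grows linearly in $N$. The non-naturally reductive metrics of Arvanitoyeorgos, Mori and Sakane show that the exponent $2$ in the mean is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric=\lambda g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space this is a system of algebraic equations. We refer to \cite{Bes} and \cite{BWZ} for the general theory and for the question whether the number of solutions is finite.

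On compact Lie groups, Jensen \cite{Jen} and D'Atri and Ziller \cite{DZ} constructed many left-invariant Einstein metrics, all naturally reductive. Following work of Mori on $SU(N)$, Arvanitoyeorgos, Mori and Sakane \cite{AMS} found non-naturally reductive ones on most compact simple Lie groups. Many more are now known, see for example \cite{ASS}, \cite{CCD} and \cite{CS}. In these constructions the metric is required to be right-invariant under a large subgroup.

Much less is known about the set of \emph{all} left-invariant Einstein metrics. Beyond $SU(2)$, it has been determined for $SU(2)\times SU(2)$, a classification recently completed by Gu and Qi \cite{GQ}. For a general compact simple Lie group, the result closest to ours is the theorem of Derdzinski and Gal \cite{DG1}, \cite{DG2} that the Killing metric is isolated. The neighbourhood in that theorem depends on the group, and for the classical groups it must shrink as the rank grows. Here we determine all Einstein metrics in a neighbourhood whose size does not depend on the group and which is defined by an average alone.

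Let $G$ be a compact semisimple Lie group of dimension $d$ with Lie algebra $\g$, and let $B$ be the negative of the Killing form. A left-invariant Einstein metric $g$ will be called \emph{normalized} if $\Ric=\frac14 g$. This can always be achieved by scaling, and it holds for $B$. We denote by $x_1\le\dots\le x_d$ the eigenvalues of $g$ with respect to $B$.

Let $\g$ be $\mathfrak{so}(N)$, $\mathfrak{su}(N)$ or $\mathfrak{sp}(N)$. An orthogonal splitting of the defining representation into subspaces of dimensions $k_1\le k_2$ gives a decomposition $\g=\kk_0\oplus\kk_1\oplus\kk_2\oplus\mm$. Here $\kk_i$ is $\mathfrak{so}(k_i)$, $\mathfrak{su}(k_i)$ or $\mathfrak{sp}(k_i)$ for $i=1,2$, and $\mm$ is the tangent space of the Grassmannian. The summand $\kk_0$ is the center of $\mathfrak s(\mathfrak u(k_1)\oplus\mathfrak u(k_2))$ in the unitary case and is zero otherwise. We say that a metric is of \emph{Grassmann type} if, for some splitting, it has the form
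\begin{equation}\label{grass}
\Lambda\,\bigl(t_0\, B|_{\kk_0}+t_1\, B|_{\kk_1}+t_2\, B|_{\kk_2}+B|_{\mm}\bigr),\qquad \Lambda,t_i>0 .
\end{equation}

The proof has two parts. In Section 4 we show that an Einstein metric which is close to $B$ in mean square is uniformly close to $B$. This is an algebraic counterpart of the $\varepsilon$-regularity theorems for Einstein metrics \cite{And}, \cite{BKN}. In Section 5 we reduce the Einstein equation, with constants independent of the dimension, to an equation for a single Hermitian matrix, and we prove that this matrix has at most two eigenvalues. Our main results are as follows.

\begin{theorem}\label{main}
There is a universal constant $\varepsilon>0$ with the following property. Let $G$ be any compact simple Lie group, and let $g$ be a normalized left-invariant Einstein metric on $G$ with
\begin{equation}\label{hyp}
\frac1d\sum_{i=1}^d\Bigl(\frac1{x_i}-1\Bigr)^2\le\varepsilon .
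\end{equation}
Then either $g=B$, or $\g$ is classical and $g$ is of Grassmann type. In particular $g$ is naturally reductive.
\end{theorem}

\begin{theorem}\label{count}
Let $G$ be $SO(N)$, $SU(N)$ or $Sp(N)$, with $\g$ simple. Up to isometry there are at most $1+3N/2$ normalized left-invariant Einstein metrics on $G$ satisfying \eqref{hyp}. For large $N$ there are at least $cN$, where $c>0$ is universal.
\end{theorem}

\begin{corollary}\label{semi}
There is a universal constant $\varepsilon'>0$ such that, on any compact semisimple Lie group, a left-invariant Einstein metric with $x_d\le(1+\varepsilon')x_1$ is locally a product of bi-invariant metrics and metrics of Grassmann type.
\end{corollary}

Condition \eqref{hyp} is much weaker than pinching. It allows a fixed proportion of the $x_i$ to be arbitrarily large, and it allows some of them to be as small as a multiple of $d^{-1/2}$. Theorem \ref{main} says that every non-naturally reductive Einstein metric on a compact simple Lie group violates \eqref{hyp}. This becomes false if the square is replaced by any smaller power of the absolute value (Remark \ref{sharp}).

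We have not computed $\varepsilon$. For groups of bounded dimension Theorem \ref{main} reduces to the theorem of Derdzinski and Gal, which we use. We do not settle the finiteness question outside the region \eqref{hyp}, nor the classification on $SU(3)$.

\section{The Ricci tensor of a left-invariant metric}

We will use the following two results.

\begin{theorem}[D'Atri--Ziller \cite{DZ}]\label{dz}
Let $K$ be a closed connected subgroup of a compact semisimple Lie group $G$. Suppose that a left-invariant metric is the sum of positive multiples of the restrictions of $B$ to the center of $\kk$, to the simple ideals of $\kk$, and to $\kk^\perp$. Then it is naturally reductive with respect to $G\times K$.
\end{theorem}

\begin{theorem}[Derdzinski--Gal {\cite[Theorem 22.3]{DG1}, \cite{DG2}}]\label{dg}
On each compact simple Lie group, $B$ is isolated among the normalized left-invariant Einstein metrics.
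\end{theorem}

By Theorem \ref{dz}, metrics of Grassmann type are naturally reductive.

Orthogonality and adjoints in $\g$ refer to $B$. Let $\Sym(\g)$ be the space of symmetric operators on $\g$. We write $\|S\|$ for the operator norm and $\|S\|_2$ for the Hilbert--Schmidt norm, and we put $\av S=d^{-1/2}\|S\|_2$. The letter $C$ denotes universal constants, which may change from line to line.

Let $\{e_i\}$ be an orthonormal basis of $\g$ and $c_{ijk}=B([e_i,e_j],e_k)$. Then $\sum_{j,k}c_{ijk}c_{i'jk}=\delta_{ii'}$. Hence the adjoint $J\colon\g\to\g\otimes\g$ of the Lie bracket is an isometric embedding. For $S,T\in\Sym(\g)$ we set
\[
S\sh T=J^*(S\otimes T)J,\qquad \Phi S=I\sh S=\sum_i(\ad e_i)^*\,S\,\ad e_i .
\]
Up to a factor, $\sh$ is the product introduced by Hamilton \cite{Ham}. It is commutative, because the image of $J$ consists of skew tensors.

\begin{lemma}\label{sharpprod}
We have $I\sh I=I$, and $S\sh T\ge0$ if $S,T\ge0$. For all $S,T\in\Sym(\g)$,
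\[
\|S\sh T\|\le\|S\|\|T\|,\qquad (S\sh T)^2\le S^2\sh T^2\le\|S\|^2\,\Phi(T^2),\qquad \|S\sh T\|_2\le\|S\|\|T\|_2 .
\]
\end{lemma}

\begin{proof}
All assertions except the last follow from $J^*J=I$ and $JJ^*\le I$. The last follows on taking traces, since $\Phi$ preserves the trace.
\end{proof}

Write a left-invariant metric as $g=B(A\,\cdot,\cdot)$ and put $Q=A^{-1}$. If $\{X_i\}$ is a $g$-orthonormal basis, then (\cite[7.38]{Bes})
\[
\Ric(X,X)=\tfrac12B(X,X)-\tfrac12\sum_i g([X,X_i],[X,X_i])+\tfrac14\sum_{i,j}g([X_i,X_j],X)^2 .
\]
Taking $X_i=Q^{1/2}e_i$, we see that $4\Ric$ is represented with respect to $B$ by the operator $2I-2\,Q\sh A+A(Q\sh Q)A$. If $Ae_i=x_ie_i$, this gives
\begin{equation}\label{diag}
4\Ric(e_i,e_i)=\sum_{j,k}c_{ijk}^2\,\frac{x_i^2-(x_j-x_k)^2}{x_jx_k}.
\end{equation}
The fractions are at least $1$ for $i=d$ and at most $1$ for $i=1$. Thus the Einstein constant is always positive, and we obtain:

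\begin{proposition}\label{einstein}
The metric $g$ is a normalized Einstein metric if and only if
\begin{equation}\label{E}
E(A):=A(Q\sh Q)A-2\,Q\sh A+2I-A=0 .
\end{equation}
In this case $x_1\le1\le x_d$.
\end{proposition}

We need two other forms of \eqref{E}. Put $q_i=1/x_i$ and
\[
h=Q-I,\qquad Y=Q\sh A-I,\qquad Z=\Phi(h^2)-h\sh h .
\]
Then $Y=J^*DJ$ and $Z=J^*D'J$, where $D$ and $D'$ multiply $e_i\otimes e_j$ by
\begin{equation}\label{D}
\frac{(q_i-q_j)^2}{2q_iq_j}\qquad\text{and}\qquad\frac{(q_i-q_j)^2}{2}
\end{equation}
respectively. Consequently
\begin{equation}\label{YZ}
0\le\|Q\|^{-2}Z\le Y\le\|A\|^2Z .
\end{equation}
Multiplying \eqref{E} by $Q$ on both sides gives
\begin{equation}\label{EQ}
Q+2\,QYQ=Q\sh Q=I+2\Phi h+h\sh h .
\end{equation}

Next we expand $Q=I-a+a^2-\cdots$ for $A=I+a$. This gives
\begin{equation}\label{exp}
E(I+a)=a-2\Phi a+\mathcal R(a),
\end{equation}
where the power series $\mathcal R$ begins with the quadratic term
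\begin{equation}\label{R2}
\mathcal R_2(a)=a^2-2\bigl(a\,\Phi a+(\Phi a)\,a\bigr)+3\,a\sh a .
\end{equation}
The term of degree $j$ is a sum of at most $Cj$ monomials, each formed from $a$ and $I$ by compositions and one product $\sh$. By Lemma \ref{sharpprod}, if $\|a\|,\|a'\|\le t\le\frac14$, then
\begin{equation}\label{lip}
\|\mathcal R(a)-\mathcal R(a')\|\le Ct\,\|a-a'\|,\qquad \|\mathcal R(a)-\mathcal R(a')\|_2\le Ct\,\|a-a'\|_2 .
\end{equation}
The first inequality also holds on the complexification of $\Sym(\g)$, with the operator norm of the Hermitian space $\g^{\C}$, because the complexification of $J$ is again isometric.

\section{Decomposition associated to the classical Lie algebras}

Let $\g$ be $\mathfrak{so}(N)$, $\mathfrak{su}(N)$ or $\mathfrak{sp}(N)$, with $N\ge20$. We regard $\g$ as an algebra of skew-Hermitian $N\times N$ matrices over $\F=\R$, $\C$ or $\mathbb H$. Put $\beta=\dim_\R\F$, and put $\sigma=-2$, $0$ or $1$ respectively. Then
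\[
B(X,X')=\beta(N+\sigma)\operatorname{Re}\tr(X^*X').
\]

Let $\mathcal H$ be the space of Hermitian matrices and $\mathcal H_0$ the subspace of traceless ones. For $P\in\mathcal H$ we define $L_P\in\Sym(\g)$ by letting $L_PX$ be the orthogonal projection of $PX+XP$ to $\g$. The projection is needed only for $\mathfrak{su}(N)$. Note that $L_I=2I$. If $P$ has eigenvalues $p_1,\dots,p_N$, then the numbers $p_i+p_j$ $(i<j)$ are eigenvalues of $L_P$ on mutually orthogonal subspaces. Hence, with $\|P\|_2^2=\sum p_i^2$,
\begin{equation}\label{LP}
\tfrac23\|P\|\le\|L_P\|\le2\|P\|,\qquad \|L_P\|_2^2\ge(N-2)\|P\|_2^2 .
\end{equation}

The $\g$-module $\Sym(\g)$ has the well-known irreducible decomposition
\begin{equation}\label{dec}
\Sym(\g)=\R I\oplus L(\mathcal H_0)\oplus\mathcal W_1\oplus\mathcal W_2 .
\end{equation}
We have $\Phi=1-\frac12\mathrm{Cas}$, where $\mathrm{Cas}$ is the Casimir operator of $B$. So $\Phi$ acts on the four summands by scalars $1,\varphi,\varphi_1,\varphi_2$, which can be read off from the highest weights (compare \cite{DG2}, \cite{Lau}). They are listed in the following table.

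\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & highest weights of $L(\mathcal H_0)$, $\mathcal W_1$, $\mathcal W_2$ & $\varphi$ & $\varphi_1$ & $\varphi_2$\\
\hline
$\mathfrak{so}(N)$ & $2\epsilon_1,\quad 2\epsilon_1+2\epsilon_2,\quad \epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$ & $\frac{N-4}{2(N-2)}$ & $-\frac1{N-2}$ & $\frac2{N-2}$\\
\hline
$\mathfrak{su}(N)$ & $\epsilon_1-\epsilon_N,\quad 2\epsilon_1-2\epsilon_N,\quad \epsilon_1+\epsilon_2-\epsilon_{N-1}-\epsilon_N$ & $\frac12$ & $-\frac1N$ & $\frac1N$\\
\hline
$\mathfrak{sp}(N)$ & $\epsilon_1+\epsilon_2,\quad 4\epsilon_1,\quad 2\epsilon_1+2\epsilon_2$ & $\frac{N+2}{2(N+1)}$ & $-\frac1{N+1}$ & $\frac1{2(N+1)}$\\
\hline
\end{tabular}
\end{center}

\medskip
All that we use is that $|\varphi-\frac12|$, $|\varphi_1|$ and $|\varphi_2|$ are at most $3/N$.

For $W\in\Sym(\g)$ we define $\widehat W\in\mathcal H$ by the condition $W-L_{\widehat W}\in\mathcal W_1\oplus\mathcal W_2$. For a unit vector $v\in\F^N$ we put
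\[
\pp_v=\{wv^*-vw^*\mid w\perp v\}\cong v^\perp,\qquad \dim\pp_v=\beta(N-1).
\]
Let $\Pi_v$ be the orthogonal projection onto $\pp_v$. For any operator $S$ on $\g$ we consider the average
\[
m_v(S)=\tr(\Pi_vS)/\dim\pp_v .
\]
If $\pi=vv^*$, then $L_\pi-\Pi_v$ is the compression to $\g$ of the map $X\mapsto2\pi X\pi$. It is therefore nonnegative, of rank at most $3$ and of norm at most $2$. For $S,T\in\Sym(\g)$ with $T\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
m_v(ST)^2\le m_v(STS)\,m_v(T).
\end{equation}

\begin{lemma}\label{vertex}
Let $P\in\mathcal H$ and $W\in\Sym(\g)$.

{\rm(1)} The compression of $L_P$ to $\pp_v\cong v^\perp$ is the sum of the scalar $v^*Pv$ and the compression of $P$ to $v^\perp$. If $v$ is an eigenvector of $P$, then $L_P$ preserves $\pp_v$.

{\rm(2)} $\|\widehat W\|_2\le C\sqrt N\,\av W$ and $\|\Phi W-\frac12L_{\widehat W}\|\le C\av W$.

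{\rm(3)} $|m_v(W)-v^*\widehat Wv|\le C\av W$ and $|m_v(2\Phi W-W)|\le C\av W$.
\end{lemma}

\begin{proof}
Part (1) follows by computing $PX+XP$ for $X=wv^*-vw^*$.

We have $\|L_{\widehat W}\|_2\le\|W\|_2\le2N\av W$, so the first inequality in (2) follows from \eqref{LP}. The component of $\Phi W-\frac12L_{\widehat W}$ in $\R I$ has operator norm at most $\av W$. Its other components in \eqref{dec} have total Hilbert--Schmidt norm at most $(3/N)\|W\|_2$. This proves (2).

By (1) and (2), $|m_v(L_{\widehat W})-v^*\widehat Wv|\le C\|\widehat W\|_2/\sqrt N\le C\av W$. The operator $W'=W-L_{\widehat W}$ is orthogonal to $L_\pi$, so
\[
|\tr(\Pi_vW')|=|\tr((\Pi_v-L_\pi)W')|\le C\|W\|_2 .
\]
Hence $|m_v(W')|\le C\av W$. Together with (2), this gives both inequalities in (3).
\end{proof}

We also need a norm which lies between the average norm and the operator norm. It is a noncommutative $L_\infty(L_2)$ norm of the kind studied by Pisier \cite{Pis}, and we prove the few properties that we use.

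Embed $\g^\C$ in $M_n(\C)$ in the usual way, with $n=N$, $N$ or $2N$ respectively, and give $M_n(\C)$ the inner product $\tr(X^*X')$. On $\g$ we have $B(X,X')=b\tr(X^*X')$ with $b\ge n/2$. We extend $S\in\Sym(\g)$ complex linearly to $\g^\C$, and by zero to its orthogonal complement. Identify $M_n(\C)$ with $\C^n\otimes\C^n$ so that left multiplication by $y$ is $y\otimes1$. For an operator $S$ on $M_n(\C)$ we put
\[
[S]=n^{-1/2}\max\bigl\{\|(y^{1/2}\otimes1)\,S\,(y^{1/2}\otimes1)\|_2\ \big|\ y\ge0,\ \|y\|_2=1\bigr\}.
\]
This is subadditive, and $0\le S\le T$ implies $[S]\le[T]$. In particular $[S]\le\|S\|$ for $S\ge0$.

\begin{lemma}\label{mixed}
If $S\in\Sym(\g)$ and $S\ge0$, then
\[
m_v(S)\le C[S],\qquad \|S\sh S\|\le C[S]^2,\qquad [S\sh S]\le C[S]\,\av S .
\]
\end{lemma}

\begin{proof}
The extension of $S$ commutes with $X\mapsto X^*$, which interchanges left and right multiplication by $\pi$. As a complex matrix, $\pi$ has rank at most $2$. Hence
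\[
\tr(\Pi_vS)\le\tr(L_\pi S)=2\tr\bigl((\pi\otimes1)S(\pi\otimes1)\bigr)\le4n[S],
\]
which is the first inequality.

Let $E_{kl}$ be the matrix units. The adjoint of matrix multiplication is the map $\delta$ given by $\delta E_{ij}=\sum_kE_{ik}\otimes E_{kj}$. Let $\tau$ interchange the two factors of $M_n(\C)\otimes M_n(\C)$. The Lie bracket is $\delta^*(1-\tau)$, so the extension of $S\sh S$ is $b^{-1}\delta^*(1-\tau)(S\otimes S)(1-\tau)\delta$. Since $\tau$ commutes with $S\otimes S$, we get
\[
0\le S\sh S\le8T,\qquad\text{where}\quad T=n^{-1}\delta^*(S\otimes S)\delta .
\]
Write $S=\sum_{k,l}S_{kl}\otimes E_{kl}$ with $S_{kl}\in M_n(\C)$. Since $S$ commutes with $X\mapsto X^*$, we also have $S=\sum_{k,l}E_{kl}\otimes\overline{S_{kl}}$. Therefore
\[
T=\frac1n\sum_{k,l}S_{kl}\otimes\overline{S_{kl}},\qquad\text{that is,}\qquad TX=\frac1n\sum_{k,l}S_{kl}XS_{kl}^* .
\]
For $y\ge0$ it follows that
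\[
\langle Ty,y\rangle=\frac1n\sum_{k,l}\|y^{1/2}S_{kl}\,y^{1/2}\|_2^2\le[S]^2\|y\|_2^2 .
\]
Every matrix can be written as $X=y_1-y_2+\sqrt{-1}(y_3-y_4)$ with $y_j\ge0$ and $\sum\|y_j\|_2^2=\|X\|_2^2$. As $T\ge0$, this gives $\|T\|\le4[S]^2$, and the second inequality follows.

Finally, for $y\ge0$ with $\|y\|_2=1$,
\[
\|(y^{1/2}\otimes1)T(y^{1/2}\otimes1)\|_2\le\frac1n\sum_{k,l}\|y^{1/2}S_{kl}\,y^{1/2}\|_2\,\|S_{kl}\|_2\le n^{-1/2}[S]\,\|S\|_2 .
\]
Since $d\le n^2$, we obtain $[T]\le[S]\,\av S$, and the third inequality follows.
\end{proof}

\section{Einstein metrics which are close to the Killing metric in the mean}

In this section $\g$ is classical, $g$ is a normalized Einstein metric, and $\eta=\av h$. Thus $\eta^2$ is the left-hand side of \eqref{hyp}. We assume that $\eta\le\eta_0$ and $N\ge N_0$, where $\eta_0\le 1$ is a sufficiently small and $N_0$ a sufficiently large universal constant. We first show that the metric cannot collapse.

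\begin{proposition}\label{bounded}
Under these assumptions $\|Q\|\le C$.
\end{proposition}

\begin{proof}
Put $u=1+\|\widehat h\|$ and $H=(h^2)^{1/2}$. By Lemma \ref{vertex}(2), $\|\Phi h\|$ and $\|\Phi Q\|$ are at most $Cu$. Since $Y\ge0$ and $h\otimes h\le H\otimes H$, equation \eqref{EQ} gives
\[
Q\le Q\sh Q\le Cu\,I+H\sh H .
\]
Now $H\le Q+I$, so Lemma \ref{mixed} yields $[H]\le Cu+C\eta[H]$. For small $\eta_0$ we conclude that $[H]\le Cu$. Applying Lemma \ref{mixed} again, we obtain for every unit vector $v$
\begin{equation}\label{apriori}
\begin{gathered}
\|H\sh H\|\le Cu^2,\qquad m_v(H\sh H)\le C\eta u,\\
\|Q\|\le Cu^2,\qquad m_v(Q)+2\,m_v(QYQ)=m_v(Q\sh Q)\le Cu .
\end{gathered}
\end{equation}
It remains to bound $u$, and we may assume that $u\ge20$.

Let $\chi$ be the spectral projection of $Q$ for the interval $(0,u/8]$. Let $S$ be the product of $Q$ with its spectral projection for $(u/4,\infty)$. We will estimate $m_v(Q\,\Phi S)$ from above and from below.

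Since $q\le2(q-1)$ for $q\ge2$, we have $S\le2H$, $\av S\le2\eta$ and $I-\chi\le16H/u$. Write
\[
\Phi S=\Theta+W,\qquad \Theta=S\sh\chi\ge0,\qquad W=S\sh(I-\chi)\ge0 .
\]
If $q>u/4$ and $q'\le u/8$, then $(q-q')^2/(2qq')\ge q/u$. By \eqref{D} this gives $S\otimes\chi\le uD$, and so $\Theta\le uY$. Hence $m_v(Q\Theta Q)\le Cu^2$. Also $m_v(\Theta)\le\|\Phi Q\|\le Cu$.

Next, $W\le(32/u)\,H\sh H$. By \eqref{apriori} we have $\|W\|\le Cu$ and $m_v(W)\le C\eta$, and moreover $m_v(QWQ)\le\|W\|\,\|Q\|\,m_v(Q)\le Cu^4$. Applying \eqref{CS} with $T=\Theta$ and with $T=W$, we find that for every $v$
\begin{equation}\label{upper}
m_v(Q\,\Phi S)\le Cu^{3/2}+C\eta^{1/2}u^2 .
\end{equation}

For the lower bound we use Lemma \ref{vertex}(3) several times. Since $h\ge-I$, the eigenvalues of $\widehat h$ are at least $-2$, so the largest one is $u-1$. A corresponding unit eigenvector $v'$ satisfies $m_{v'}(Q)\ge u-C\eta$. As $Q\le S+(u/4)I$, we get $m_{v'}(S)\ge3u/4-C\eta$. Thus the largest eigenvalue of $P=\widehat S$ is at least $3u/4-1$. Since $S\ge0$, all eigenvalues of $P$ are at least $-1$.

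Let $v$ be a unit eigenvector for the largest eigenvalue of $P$. Then $m_v(Q)\ge m_v(S)\ge u/2$. By Lemma \ref{vertex}(1), $L_P$ preserves $\pp_v$ and is at least $u/2$ there. Hence $m_v(QL_P)\ge u^2/4$. By Lemma \ref{vertex}(2) and \eqref{apriori},
\[
\bigl|m_v\bigl(Q(\Phi S-\tfrac12L_P)\bigr)\bigr|\le C\eta\,m_v(Q^2)^{1/2}\le Cu^{3/2}.
\]
Comparing with \eqref{upper}, we obtain $u^2/8\le Cu^{3/2}+C\eta^{1/2}u^2$. For small $\eta_0$ this implies $u\le C$.
\end{proof}

\begin{proposition}\label{regular}
Under the same assumptions $\|A-I\|\le C\eta^{1/8}$.
\end{proposition}

\begin{proof}
We use the bound $\|Q\|\le C$ throughout. We claim first that
\begin{equation}\label{lich}
m_v(Q)\ge\tfrac13\qquad\text{for every unit vector }v.
\end{equation}
We may take $G$ to be the matrix group. The Laplacian of $g$ acts on the functions $x\mapsto\operatorname{Re}(w^*xv)$ by applying the positive definite matrix $-\sum_iX_i^2$ to $v$, where $X_i=Q^{1/2}e_i$. By Lichnerowicz's theorem \cite{Lic}, the nonzero eigenvalues of the Laplacian of a compact manifold with $\Ric\ge\frac14g$ are at least $\frac14$. Hence $\sum_i|X_iv|^2\ge\frac14$, and
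\[
\tr(L_\pi Q)=\sum_iB(L_\pi X_i,X_i)=2\beta(N+\sigma)\sum_i|X_iv|^2\ge\tfrac12\beta(N+\sigma).
\]
Since $\tr((L_\pi-\Pi_v)Q)\le6\|Q\|\le C$, the claim follows for large $N_0$.

By Lemmas \ref{sharpprod} and \ref{mixed},
\begin{equation}\label{hh}
m_v\bigl((h\sh h)^2\bigr)\le m_v(h^2\sh h^2)\le C\|h^2\|\,\av{h^2}\le C\eta .
\end{equation}
Equation \eqref{EQ} can be written as
\begin{equation}\label{EH}
2\,QYQ=(2\Phi h-h)+h\sh h .
\end{equation}
From Lemma \ref{vertex}(3), \eqref{hh} and \eqref{YZ} we get $m_v(QZQ)\le C\eta^{1/2}$. Then \eqref{CS} gives
\begin{equation}\label{QZ}
|m_v(QZ)|\le C\eta^{1/4}.
\end{equation}

Now let $P=\widehat{h^2}$, and let $v$ be any unit eigenvector of $P$, with eigenvalue $\zeta$. We have
\[
Z-\tfrac\zeta2I=\bigl(\Phi(h^2)-\tfrac12L_P\bigr)+\tfrac12(L_P-\zeta I)-h\sh h .
\]
By Lemma \ref{vertex}(1), (2) and by \eqref{hh}, the restriction of each of the three terms to $\pp_v$ has Hilbert--Schmidt norm at most $C\eta^{1/2}\sqrt N$. Therefore $|m_v(QZ)-\frac\zeta2m_v(Q)|\le C\eta^{1/2}$. By \eqref{lich} and \eqref{QZ} we conclude that $|\zeta|\le C\eta^{1/4}$. Thus $\|P\|\le C\eta^{1/4}$, and Lemma \ref{vertex}(2) gives $\|\Phi(h^2)\|\le C\eta^{1/4}$.

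By Lemma \ref{sharpprod}, the operators $\Phi h$, $h\sh h$ and $Z$ now have norm at most $C\eta^{1/8}$. In particular $Q\sh Q\ge\frac12I$. Evaluating \eqref{E} on an eigenvector of $A$ for $x_d$, we get $\frac12x_d^2\le x_d+2\|Q\|x_d$, so $\|A\|\le C$. Then $\|Y\|\le C\eta^{1/8}$ by \eqref{YZ}, and $\|h\|\le C\eta^{1/8}$ by \eqref{EH}. Since $A-I=-Ah$, the proof is complete.
\end{proof}

\section{Einstein metrics which are uniformly close to the Killing metric}

We continue to assume that $\g$ is classical and that $N$ is large. The linear part $1-2\Phi$ of \eqref{exp} has size $O(1/N)$ on $L(\mathcal H_0)$, so the implicit function theorem gives no uniform neighbourhood of $I$. We apply the standard equivariant Lyapunov--Schmidt reduction to this summand, working in the operator norm. For each fixed $\mathfrak{su}(N)$, a quadratic relation for the corresponding matrix was obtained in \cite{DG1} by an induction on jets of analytic curves.

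Let $\mu(t)=(t-1)(t-\varphi_1)(t-\varphi_2)$. The projection onto $L(\mathcal H_0)$ in \eqref{dec} is $\varpi=\mu(\Phi)/\mu(\varphi)$. On $\ker\varpi$ the inverse of $1-2\Phi$ is $\Gamma=\nu(\Phi)$, where $\nu$ is the polynomial
\[
\nu(t)=\frac{1-\mu(t)/\mu(\frac12)}{1-2t}.
\]
Thus $\varpi$ and $\Gamma$ are polynomials in $\Phi$ of degree at most $3$ with bounded coefficients. Since $\Phi$ does not increase the operator norm, both are bounded by $C$ in that norm. This holds also on the complexification of $\Sym(\g)$, where we now work.

Write $a=s+s'$ with $s=\varpi a$. The equation $(1-\varpi)E(I+a)=0$ reads
\[
s'=-\Gamma(1-\varpi)\mathcal R(s+s').
\]
By \eqref{lip} there is a universal $r>0$ such that, for $\|s\|<r$, the right-hand side is a contraction of the ball $\|s'\|\le r$ in $\ker\varpi$. Its fixed point $\psi(s)$ is holomorphic in $s$, is real for real $s$, and satisfies $\|\psi(s)\|\le C\|s\|^2$. By uniqueness, $\psi$ commutes with the automorphisms of $\g$. The remaining equation is $F(s)=0$, where
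\[
F(s)=(1-2\varphi)s+\varpi\mathcal R(s+\psi(s)).
\]
The map $F$ is holomorphic, equivariant and bounded by $C$. By \eqref{R2} its quadratic term is
\begin{equation}\label{F2}
\varpi\bigl((1-4\varphi)s^2+3\,s\sh s\bigr).
\end{equation}

\begin{lemma}\label{two}
There are universal constants $r_1>0$ and $N_1$ with the following property. If $N\ge N_1$, $P\in\mathcal H_0$, $\|P\|\le r_1$ and $F(L_P)=0$, then $P$ has at most two distinct eigenvalues.
\end{lemma}

\begin{proof}
For $p\in\R^N$ let $s(p)$ be the image under $L$ of the traceless part of $\operatorname{diag}(p)$, and extend $s$ complex linearly to $\C^N$. Then $\|s(p)\|\le8|p|$, where $|p|=\max|p_i|$. Put $\rho=r/8$.

Conjugations by diagonal sign matrices and by permutation matrices are automorphisms of $\g$. By equivariance under the former, for real $p$ with $|p|<\rho$ we can write
\[
F(s(p))=s(f(p)),\qquad \sum_if_i(p)=0 .
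\]
By analytic continuation this holds on the polydisc $|p|<\rho$ in $\C^N$, with $f$ holomorphic. The map $f$ commutes with permutations of the coordinates. The numbers $f_i+f_j$ $(i\ne j)$ are eigenvalues of $F(s(p))$, so $|f_i|\le C$.

Consider the divided difference
\[
\Delta(p)=\frac{f_1(p)}{(p_1-p_2)(p_1-p_3)}+\frac{f_2(p)}{(p_2-p_1)(p_2-p_3)}+\frac{f_3(p)}{(p_3-p_1)(p_3-p_2)} .
\]
Its product with $(p_1-p_2)(p_1-p_3)(p_2-p_3)$ is holomorphic and alternating in $p_1,p_2,p_3$. Hence $\Delta$ is holomorphic on the whole polydisc. We have $|\Delta|\le C$ when $|p_1|=\rho/4$, $|p_2|=\rho/2$ and $|p_3|=3\rho/4$. By the maximum principle in these three variables, $|\Delta|\le C$ for $|p|\le\rho/4$. The Schwarz lemma, applied on complex lines through the origin, gives
\begin{equation}\label{schwarz}
|\Delta(p)-\Delta(0)|\le C|p|\qquad(|p|\le\rho/4).
\end{equation}

To compute $\Delta(0)$ we approach the origin along the line through $p^\circ=(1,0,-1,0,\dots,0)$. Put $s^\circ=s(p^\circ)$ and $W=(1-4\varphi)(s^\circ)^2+3\,s^\circ\sh s^\circ$. The linear part of $f$ contributes nothing to $\Delta$, and neither does a term common to all $f_i$. So by \eqref{F2},
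\[
\Delta(0)=\tfrac12\widehat W_{11}-\widehat W_{22}+\tfrac12\widehat W_{33}.
\]
We have $\|s^\circ\|\le2$ and $\av{s^\circ}\le CN^{-1/2}$, and hence $\av W\le CN^{-1/2}$. Let $v_i$ be the standard basis vectors of $\F^N$. As in \eqref{hh}, $|m_{v_i}(s^\circ\sh s^\circ)|\le CN^{-1/4}$. Furthermore
\[
m_{v_i}\bigl((s^\circ)^2\bigr)=\frac1{N-1}\sum_{j\ne i}(p_i^\circ+p_j^\circ)^2=(p_i^\circ)^2+O(1/N).
\]
By Lemma \ref{vertex}(3) we get $\widehat W_{ii}=-(p_i^\circ)^2+O(N^{-1/4})$, and therefore $\Delta(0)=-1+O(N^{-1/4})$. In view of \eqref{schwarz}, we can choose $r_1$ and $N_1$ so that $\Delta(p)\ne0$ for $|p|\le r_1$ and $N\ge N_1$.

Suppose that $P$ has three distinct eigenvalues. After an automorphism of $\g$ we have $P=\operatorname{diag}(p)$ with $p_1,p_2,p_3$ distinct. Then $f(p)=0$ gives $\Delta(p)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{local}
There is a universal $r_2>0$ such that, for $N\ge N_1$, every normalized Einstein metric with $\|A-I\|\le r_2$ is of Grassmann type.
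\end{proposition}

\begin{proof}
For small $r_2$, the reduction above and \eqref{LP} show that $A=I+L_P+\psi(L_P)$ for some $P$ satisfying the hypotheses of Lemma \ref{two}. So there is a splitting $\F^N=\F^{k_1}\oplus\F^{k_2}$ with $1\le k_1\le k_2$ such that $P$ is scalar on both summands. Since $\psi$ is equivariant, $A$ commutes with conjugation by $O(k_1)\times O(k_2)$, $U(k_1)\times U(k_2)$ or $Sp(k_1)\times Sp(k_2)$ respectively. Under this group the nonzero spaces among $\kk_0,\kk_1,\kk_2,\mm$ are irreducible and mutually non-equivalent. By Schur's lemma the metric has the form \eqref{grass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\g$ is classical and $N\ge\max(N_0,N_1)$, the theorem follows from Propositions \ref{regular} and \ref{local}. Only finitely many simple Lie algebras remain. For these $d$ is bounded and $\|Q-I\|\le\sqrt{d\varepsilon}$. So $g=B$ by Theorem \ref{dg}, provided that $\varepsilon$ is small enough.
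\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
Normalize the metric. By Proposition \ref{einstein}, $\|A-I\|\le\varepsilon'$ and $\|Q-I\|\le\varepsilon'$. Write $A=A'+A''$, where $A'$ is the block diagonal part with respect to the simple ideals of $\g$. Then $\|A'-I\|\le\varepsilon'$, $\Phi A''=0$, and $E(A')$ is block diagonal. By \eqref{exp},
\[
-E(A')=E(A)-E(A')=A''+\mathcal R(A-I)-\mathcal R(A'-I).
\]
Taking off-diagonal parts and using \eqref{lip}, we get $\|A''\|_2\le C\varepsilon'\|A''\|_2$. Hence $A''=0$ for small $\varepsilon'$, and Theorem \ref{main} applies to each simple ideal.
\end{proof}

\section{Einstein metrics of Grassmann type}

Einstein metrics of the form \eqref{grass} go back to \cite{Jen} and \cite{DZ}. We derive their equations in order to count them. The proof of Theorem \ref{main} shows that for $N<20$ only $B$ satisfies \eqref{hyp}, so let $N\ge20$.

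The Killing form of $\kk_i$ is $-c_iB|_{\kk_i}$, where $c_0=0$ and $c_i=(k_i+\sigma)/(N+\sigma)$ for $i=1,2$. Put $\gamma_i=2(1-c_i)\dim\kk_i/\dim\mm$. We apply \eqref{diag}, using $[\mm,\mm]\subset\kk_0\oplus\kk_1\oplus\kk_2$.

For a unit vector in $\kk_i$, the terms with both indices in $\kk_i$ have total weight $c_i$, and the fraction equals $1$. The other terms have both indices in $\mm$, and the fraction equals $t_i^2$. For a unit vector in $\mm$, the terms with one index in $\kk_i$ have total weight $\gamma_i$, and the fraction equals $2-t_i$. Hence \eqref{grass} is a normalized Einstein metric if and only if
\begin{equation}\label{system}
\Lambda=2-\sum_i\gamma_it_i,\qquad \Lambda t_i=c_i+(1-c_i)t_i^2\quad\text{whenever }\kk_i\ne0 .
\end{equation}
We may put $t_0=\Lambda$ in all cases. With $t=t_2$, the system becomes
\begin{equation}\label{elim}
\Lambda=\frac{c_2}t+(1-c_2)t,\qquad \gamma_1t_1=2-\gamma_2t-(1+\gamma_0)\Lambda,
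\end{equation}
together with the equation for $i=1$.

\medskip
1) Case $\kk_1=0$. Then $\gamma_1=0$, and \eqref{elim} is a quadratic equation for $t$.

\medskip
2) Case $\kk_1\ne0$. Then \eqref{elim} expresses $\Lambda$ and $t_1$ in terms of $t$, and the remaining equation is
\begin{equation}\label{quartic}
\gamma_1^2\,t^2\bigl(c_1+(1-c_1)t_1^2-\Lambda t_1\bigr)=0 .
\end{equation}
The left-hand side is a polynomial in $t$ of degree at most four. Its constant term is positive, since $c_2>0$.

\medskip
In both cases $t=1$ is a root and gives $B$. So each of the values $1\le k_1\le N/2$ gives at most three further metrics. Together with Theorem \ref{main}, this proves the upper bound in Theorem \ref{count}.

For the lower bound, let $N\to\infty$ with $k_1/N\to q\in(0,\frac12)$, and put $p=1-q$. Then $c_1,\gamma_1\to q$, $c_2,\gamma_2\to p$ and $\gamma_0\to0$. With $t=1+z$, the equations \eqref{elim} and \eqref{quartic} tend to
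\[
\Lambda=\frac pt+qt,\qquad t_1=\frac{q-z^2}{q(1+z)},\qquad z^2\bigl((1-pq)z^2+2q^2z-q(p-q)\bigr)=0 .
\]
The last polynomial has a simple positive root $z(q)$. As $q\to\frac12$ this root tends to $0$, and then $\Lambda$ and $t_1$ tend to $1$.

Choose a closed interval $[q',q'']\subset(0,\frac12)$ of positive length, sufficiently close to $\frac12$. Simple real roots persist under small changes of the coefficients, uniformly for $q\in[q',q'']$. Hence for large $N$, each $k_1$ with $k_1/N\in[q',q'']$ gives a positive solution of \eqref{system} which has $t_2\ne1$ and satisfies \eqref{hyp}.

By a theorem of Ochiai and Takahashi \cite{OT}, the identity component of the isometry group of a left-invariant metric on a compact simple Lie group consists of products of left and right translations. Our metrics are not bi-invariant, and $\kk=\kk_0\oplus\kk_1\oplus\kk_2$ is a maximal subalgebra of $\g$. So their isometry groups have dimension $\dim\g+\dim\kk$, which is different for different $k_1\le N/2$. We obtain at least $(q''-q')N-1$ mutually non-isometric metrics, and Theorem \ref{count} is proved.

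\begin{remark}\label{sharp}
The exponent $2$ in \eqref{hyp} is optimal. In Section 4 of \cite{AMS}, a non-naturally reductive Einstein metric on $SO(2n+1)$, $n\ge5$, is constructed from the subgroup $U(3)\times SO(2n-5)$. In the notation of that paper it has coefficients $u_0,u_1,u_2,1,x_2$ and Einstein constant $e$. The coefficient $u_1$ belongs to $\mathfrak{su}(3)$, and $x_2\in(1,\frac{17}{10})$ is a root of an explicit polynomial of degree $16$.

After division by $n^9$, that polynomial tends to $-1152\,x_2^{14}(x_2-1)^2$, so $x_2\to1$ as $n\to\infty$. The formulas given there for the other unknowns then show that $u_0\to1$, $u_2\to1$, $e\to\frac14$ and $nu_1\to\frac32$. Thus eight eigenvalues of the normalized metric are asymptotic to $3/(2n)$, and all the others tend uniformly to $1$. Since $d=n(2n+1)$, the mean of $|1/x-1|^\alpha$ over the eigenvalues $x$ tends to $0$ for every $0<\alpha<2$, while for $\alpha=2$ it tends to $16/9$.
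\end{remark}

\begin{thebibliography}{BWZ}

\bibitem[And]{And} M. T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989), 455--490.

\bibitem[AMS]{AMS} A. Arvanitoyeorgos, K. Mori and Y. Sakane, \emph{Einstein metrics on compact Lie groups which are not naturally reductive}, Geom. Dedicata 160 (2012), 261--285; arXiv:0904.0104.

\bibitem[ASS]{ASS} A. Arvanitoyeorgos, Y. Sakane and M. Statha, \emph{Non naturally reductive Einstein metrics on $SU(N)$ via generalized flag manifolds}, arXiv:2502.18491.

\bibitem[BKN]{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang and W. Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004), 681--733.

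\bibitem[CCD]{CCD} H. Chen, Z. Chen and S. Deng, \emph{Non-naturally reductive Einstein metrics on $SO(n)$}, arXiv:1701.03806.

\bibitem[CS]{CS} I. Chrysikos and Y. Sakane, \emph{Non-naturally reductive Einstein metrics on exceptional Lie groups}, arXiv:1511.03993.

\bibitem[DZ]{DZ} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 18 (1979), no. 215.

\bibitem[DG1]{DG1} A. Derdzinski and \'S. R. Gal, \emph{Indefinite Einstein metrics on simple Lie groups}, Indiana Univ. Math. J. 63 (2014); arXiv:1209.6084.

\bibitem[DG2]{DG2} A. Derdzinski and \'S. R. Gal, \emph{Curvature spectra of simple Lie groups}, Abh. Math. Semin. Univ. Hambg. 83 (2013); arXiv:1304.2801.

\bibitem[GQ]{GQ} S. Gu and W. Qi, \emph{A complete classification of left-invariant Einstein metrics on $S^3\times S^3$}, arXiv:2609.06425.

\bibitem[Ham]{Ham} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

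\bibitem[Jen]{Jen} G. R. Jensen, \emph{The scalar curvature of left-invariant Riemannian metrics}, Indiana Univ. Math. J. 20 (1971), 1125--1144.

\bibitem[Lau]{Lau} J. Lauret, \emph{On the stability of homogeneous Einstein manifolds}, arXiv:2105.06336.

\bibitem[Lic]{Lic} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.

\bibitem[OT]{OT} T. Ochiai and T. Takahashi, \emph{The group of isometries of a left invariant Riemannian metric on a Lie group}, Math. Ann. 223 (1976), 91--96.

\bibitem[Pis]{Pis} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque 247 (1998).

\end{thebibliography}

\end{document}
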